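# Balance laws at junctions without genuine nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence, uniqueness and $L^1$-Lipschitz stability of small BV solutions at a non-characteristic junction for arbitrary smooth strictly hyperbolic fluxes. No field needs to be genuinely nonlinear or linearly degenerate, and the coupling may be merely Lipschitz. Uniqueness holds among all small Liu-admissible weak solutions, with no tame oscillation condition and no assumption on the traces. We prove the same uniqueness for the problem with nonlocal sources studied by Colombo, Guerra, Herty and Sachers, and we also treat finite networks.

## 1. Results

Consider $n\ge1$ half-lines joined at $x=0$:

$$
\partial_tu_l+\partial_xf_l(u_l)=G_l(t,u)\quad(x>0,\ 1\le l\le n),\qquad \Psi(u(t,0+))=\Pi(t),\qquad u(0)=u_0. \tag{1}
$$

Here $u_l\in\mathbb R^{d_l}$, $u=(u_1,\dots,u_n)$ and $f=(f_1,\dots,f_n)$. The reference state is $0$, with $f(0)=0$ and $\Psi(0)=0$. All fluxes are $C^\infty$.

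Vectors carry the $\ell^1$ norm. We write $\|\cdot\|$ for the $L^1$ norm, $\|\cdot\|_I$ for the norm of $L^1(I)$, and
$$[\![w]\!]=\|w\|_{L^\infty}+\mathrm{TV}(w).$$

### 1.1 Previous results

Call a flux *classical* if each characteristic field is genuinely nonlinear or linearly degenerate.

Colombo, Guerra, Herty and Sachers [CGHS, Theorem 2.3] construct a Lipschitz process for (1), locally in time. They assume classical $2\times2$ fluxes with one speed of each sign and a $C^1$ coupling, and they allow nonlocal sources. Colombo and Guerra [CG] extend this to classical systems of any size, building on [Go, Am, AC, DM]. These two papers single out the process, but do not prove that every small entropy solution is one of its trajectories. More recent results also concern classical fluxes: existence with characteristic boundaries [AMS], and weak-BV stability for isentropic inflow and outflow [KMOV].

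For general fluxes, the Cauchy problem is well posed by Bianchini and Bressan [BB]; see [Ch, ACM] for local sources. Bressan and De Lellis [BD] proved uniqueness on the line without tame oscillation. With a boundary, there are results for Riemann problems [BS], triangular systems [Sp] and boundary-coupled scalar laws [BCH]. Ancona and Bianchini [AB] announced the vanishing viscosity limit with Dirichlet data. We know of no well-posedness theorem for general systems under a coupling as in (1).

### 1.2 Hypotheses and solutions

**(H1)** Each $Df_l(0)$ has $d_l$ distinct, real, nonzero eigenvalues.

Choose linear coordinates on each edge so that $Df(0)=\Lambda=\operatorname{diag}(\lambda_i)$. For a vector $z$, let $z^+$ and $z^-$ collect the components with $\lambda_i>0$ and $\lambda_i<0$. Let $m$ be the number of positive $\lambda_i$.

**(H2)** $\Psi$ is Lipschitz near $0$ with values in $\mathbb R^m$. Every matrix in Clarke's generalized Jacobian $\partial\Psi(0)$ is invertible on the subspace $\{z^-=0\}$.

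For $\Psi\in C^1$, this is the determinant condition of [CGHS].

**(H3)** $G_l(t,u)(x)=g_l(t,a_l(x),u_l(x))$, where $g_l$ is smooth and $a_l\in BV(\mathbb R_+;\mathbb R)$. For $x$ outside a bounded set, $g_l(\cdot,a_l(x),0)=0$.

Neither $g_l$ nor $a_l$ has to be small. The friction and slope terms in [CGHS] have this form near a state with nonzero flow: let $a_l$ be the inclination plus a large multiple of the indicator function of the friction zone.

Both (H3) and the nonlocal hypothesis (G) of [CGHS] imply, for $t,t'\le1$ and small $u,v\in L^1$,

$$
G(t,u)\in L^1,\qquad \|G(t,u)-G(t',v)\|\le C\big(\|u-v\|+(1+\|u\|)|t-t'|\big). \tag{2}
$$

A *solution* is a map $u\in C([0,T];L^1)$ with values near $0$ and $\sup_t[\![u(t)]\!]<\infty$. It must satisfy the equations in distributions and the coupling for a.e. $t$. By the equations, it is Lipschitz in time into $L^1$.

Apply the structure theorem [Br, Theorem 2.6] to the even extension of each $u_l$. It shows that a.e. $\tau$ has two properties. First, for every $l$ and $\xi>0$ there is a speed $\sigma$ such that, as $h\downarrow0$,

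$$
u_l(\tau+h,\xi+hx)\to u_l(\tau,\xi-)\mathbf 1_{x<\sigma}+u_l(\tau,\xi+)\mathbf 1_{x>\sigma}\quad\text{in }L^1_{loc}(\mathbb R). \tag{3}
$$

Second,

$$
u(\tau+h,hx)\to u(\tau,0+)\quad\text{in }L^1_{loc}([0,\infty)). \tag{4}
$$

The jumps in (3) satisfy the Rankine–Hugoniot relations. A jump satisfies *Liu's condition* if its speed is at most the speed of the jump from its left state to any intermediate state on the Hugoniot curve. A solution is *admissible* if, for a.e. $\tau$, all its jumps satisfy this condition.

### 1.3 Statements

**Theorem 1.** Assume (H1)–(H3). There are $\delta_*,L,L'>0$ such that the following holds whenever $0<T\le\delta\le\delta_*$, $u_0\in L^1$ and $[\![u_0]\!]+[\![\Pi]\!]\le\delta$.

**(a)** Problem (1) has an admissible solution on $[0,T]$ with $[\![u(t)]\!]\le L\delta$ for all $t$ and $[\![u(\cdot,0+)]\!]\le L\delta$.

**(b)** It is the only admissible solution with $\sup_t[\![u(t)]\!]\le L\delta_*$.

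**(c)** The solutions for two such sets of data satisfy
$$
\|u(t)-\tilde u(t)\|+\int_0^t|u(s,0+)-\tilde u(s,0+)|\,ds\le L'\Big(\|u_0-\tilde u_0\|+\int_0^t|\Pi-\tilde\Pi|\,ds\Big).
$$

If $G=0$, the restriction $T\le\delta$ can be dropped, and the constants are independent of $T$.

The theorem covers, for example, gases with non-convex pressure laws and canals with any smooth cross-section. Closed $[\![\cdot]\!]$-balls of controls are compact in $L^1(0,T)$. Hence (c) also gives optimal controls for every cost that is $L^1$-lower semicontinuous in the control, the state and the trace.

The next result strengthens [CGHS, Theorem 2.3] for its full class of nonlocal sources.

**Theorem 2.** Assume the hypotheses of [CGHS, Theorem 2.3] with smooth fluxes, or those of [CG, Theorem 3.2] with boundary $x=0$. There is $\delta_*>0$ such that every admissible solution with $\sup_t[\![u(t)]\!]+[\![\Pi]\!]\le\delta_*$ is the trajectory of the process constructed there, on the time interval of that process.

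A strictly hyperbolic $2\times2$ system locally has a strictly convex entropy. For classical fluxes, the entropy inequality implies Liu's condition at small jumps [Da, Chapters 8 and 12]. Thus Theorem 2 gives uniqueness of small entropy solutions in the sense of [CGHS, Definition 2.2].

**Theorem 3.** Assume (H1) and $G=0$, and let each edge be $(0,1)$. Impose
$$\Psi(u(t,0+),u(t,1-))=\Pi(t),$$
where $\Psi$ is Lipschitz with values in $\mathbb R^{d_1+\dots+d_n}$, and every matrix in $\partial\Psi(0)$ is invertible on $\{(p,q):p^-=0,\ q^+=0\}$.

There is $\delta^*>0$, and for each $T>0$ there is $\delta_T>0$, such that data with $[\![u_0]\!]+[\![\Pi]\!]\le\delta_T$ have exactly one admissible solution on $[0,T]$ with $\sup_t[\![u(t)]\!]\le\delta^*$. Estimate (c) holds for the traces at both ends, with a constant depending on $T$.

After rescaling the edges, this includes every finite graph and also feedback between distant endpoints. In particular, for smooth fluxes it gives the uniqueness left open in [CEGGP, Remark 1.3].

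**Scope.** We do not treat nonlocal sources together with non-classical fluxes. We also use $C^\infty$ fluxes, whereas [CGHS] states its theorem for $C^4$ fluxes.

**Method.** We store the entering and leaving waves on an auxiliary half-line, as in Lax–Phillips scattering theory. Leaving waves must be weighted more heavily than entering ones, as in [Go]. The usual way to do this in $L^1$ is through the Bressan–Liu–Yang functional, which requires a classical flux. Our new step is to make the weight an unknown of a larger smooth hyperbolic system. One application of [BB] then gives weighted estimates whose constants do not depend on the weight, and the coupling is solved by contraction. Treating coefficients and sources as extra waves is a known device; see [AGG].

## 2. Facts about the Cauchy problem

Let $\mathcal A(W)$ be smooth and strictly hyperbolic near $W=0$. It need not be a Jacobian. For an open interval $I=(x_1,x_2)$, possibly unbounded, put
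$$I_t=(x_1+\beta t,\ x_2-\beta t).$$

By [BB, Theorem 1 and §§12–13], there are $\delta_0,C_0,\beta>0$ with the following properties. If $[\![W]\!]\le\delta_0$, the solutions of $W_t+\mathcal A(W)W_x=\nu W_{xx}$ with datum $W$ converge as $\nu\downarrow0$, boundedly and in $L^1_{loc}$, to a limit $S_tW$. Moreover:

**(S1)** $[\![S_tW]\!]\le C_0[\![W]\!]$, and $t\mapsto S_tW$ is Lipschitz in $L^1$. We have $S_tS_s=S_{t+s}$ whenever both sides are defined. The semigroup commutes with translations and with the dilations $(t,x)\mapsto(ht,hx)$.

**(S2)** $\|S_tW-S_t\tilde W\|_{I_t}\le C_0\|W-\tilde W\|_I$.

Property (S2) combines global stability with finite propagation speed: replace $\tilde W$ by $W$ outside $I$. We may always increase $\beta$. We take it larger than $1$ and than the moduli of all characteristic speeds.

In the conservative case we also use the following.

**(S3)** Trajectories are weak solutions whose jumps satisfy Liu's condition [BB, Theorem 1]. Conversely, a small, piecewise constant, self-similar weak solution whose jumps satisfy Liu's condition is a trajectory. This is a special case of [BD, Theorem 1.1], localized by finite propagation speed.

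## 3. A uniqueness principle

This section adapts arguments from [Br, Chapter 9] and [BG, BD]. It uses only (H1) and (2).

Let $v$ be a solution with $v(\tau)=w$. For $\xi>0$, let $z^\xi$ solve the frozen linear problem
$$z_t+Df(w(\xi+))z_x=G(\tau,w),\qquad z(\tau)=w.$$
We say that $v$ is *flat at* $\tau$ if there is a finite measure $\omega$ on $\mathbb R_+$ such that
$$
\limsup_{h\downarrow0}\frac1h\|v(\tau+h)-z^\xi(\tau+h)\|_{I_h}\le\omega(I)^2
$$
for all open intervals $I\subset\mathbb R_+$ and all $\xi\in I$.

**Lemma 4.** Suppose that a finite measure $\omega_0$ satisfies, for every $I$,
$$\limsup_{h\downarrow0}\frac1h\int_0^h\mathrm{TV}(v(\tau+k);I_k)^2\,dk\le\omega_0(I)^2.$$
Then $v$ is flat at $\tau$.

*Proof.* Put $A=Df(w(\xi+))$ and $e=v-z^\xi$. Then $e(\tau)=0$ and
$$e_t+Ae_x=-(f(v)-Av)_x+G(t,v)-G(\tau,w).$$
By (2), the difference of the sources has norm $O(t-\tau)$. Diagonalize $A$ and integrate along characteristics. Writing $V_k=\mathrm{TV}(v(\tau+k);I_k)$, we obtain
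$$\|e(\tau+h)\|_{I_h}\le C\int_0^hV_k\,\sup_{I_k}|v(\tau+k)-w(\xi+)|\,dk+O(h^2).$$
Since $v(\tau+k)\to w$ in $L^1$, the supremum is at most $V_k+\mathrm{TV}(w;I)+o(1)$. So we can take $\omega=C(\omega_0+|w_x|)$. ∎

**Lemma 5.** Every solution $u$ is flat at a.e. time.

*Proof.* The function $V(t)=\mathrm{TV}(u(t))$ is bounded and lower semicontinuous. Let $\tau$ be a Lebesgue point of $V$ at which (3) holds. Put $w=u(\tau)$ and fix $I=(x_1,x_2)$. For small $k$, the intervals
$$(0,x_1-\beta k),\qquad(x_i-\beta k,x_i+\beta k)\ \ (i=1,2),\qquad(x_2+\beta k,\infty)$$
are disjoint from each other and from $I_k$. If $x_1=0$ or $x_2=\infty$, omit the corresponding intervals.

We use lower semicontinuity of the variation twice. On the outer intervals we apply it to $u(\tau+k)\to w$. On the short intervals we apply it to (3), where $|\sigma|<\beta$. It follows that the variation of $u(\tau+k)$ on all these intervals is at least $V(\tau)-\mathrm{TV}(w;I)-o(1)$. Therefore
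$$\mathrm{TV}(u(\tau+k);I_k)\le\mathrm{TV}(w;I)+|V(\tau+k)-V(\tau)|+o(1).$$
Lemma 4 now applies with $\omega_0=|w_x|$. ∎

Fix $\Pi\in BV$. A *consistent process* consists of sets $\mathcal D_t\subset L^1$, uniformly bounded in $[\![\cdot]\!]$, and maps $E(t,\tau):\mathcal D_\tau\to\mathcal D_t$ for $0\le\tau\le t\le T$. We require the following for every $w\in\mathcal D_\tau$, where $v(t)=E(t,\tau)w$.

- **(E1)** $E(\tau,\tau)=\mathrm{id}$ and $E(t,s)E(s,\tau)=E(t,\tau)$. The maps are uniformly $L^1$-Lipschitz, and $v$ is a solution.
- **(E2)** $v$ is flat at $\tau$.
- **(E3)** If the states $w_l(\xi\pm)$ coincide or form a Liu-admissible jump, then $v_l$ satisfies (3) at $(\tau,\xi)$, with the Rankine–Hugoniot speed.
- **(E4)** If $\Pi$ is continuous at $\tau$ and $\Psi(w(0+))=\Pi(\tau)$, then $v$ satisfies (4).

**Proposition 6.** Let $E$ be a consistent process. Let $u$ be an admissible solution on $[\tau_0,t]$ with $u(\tau)\in\mathcal D_\tau$ for all $\tau$. Then $u(t)=E(t,\tau_0)u(\tau_0)$.

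*Proof.* At a.e. $\tau$, the solution $u$ is flat, satisfies (3) and (4), and has admissible jumps. At a.e. $\tau$ the coupling also holds and $\Pi$ is continuous. Fix such a time and put $v=E(\cdot,\tau)u(\tau)$. Let $\omega$ be the sum of the flatness measures of $u$ and $v$.

Given $\eta>0$, choose finitely many points $0=x_0<x_1<\dots$ that divide $\mathbb R_+$ into open intervals $I^j$ with $\omega(I^j)\le\eta$. By (E3) and (E4), $u$ and $v$ have the same blow-up at each $x_j$. Hence $u(\tau+h)-v(\tau+h)$ has norm $o(h)$ on the set of points within $\beta h$ of some $x_j$. On each $I^j_h$, compare both solutions with the same $z^\xi$. This gives
$$\limsup_{h\downarrow0}\frac1h\|u(\tau+h)-v(\tau+h)\|\le\sum_j\omega(I^j)^2\le\eta\,\omega(\mathbb R_+).$$
Since $\eta$ is arbitrary, the limit is zero.

Now put $\gamma(\tau)=E(t,\tau)u(\tau)$. By (E1),
$$\|\gamma(\tau+h)-\gamma(\tau)\|\le C\|u(\tau+h)-E(\tau+h,\tau)u(\tau)\|.$$
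The right side is $O(h)$ uniformly in $\tau$, and is $o(h)$ for a.e. $\tau$. Thus $\tau\mapsto\|\gamma(\tau)-\gamma(\tau_0)\|$ is Lipschitz with derivative zero a.e., so $\gamma(t)=\gamma(\tau_0)$. ∎

## 4. Weighted estimates on the whole line

Fix one edge and drop its index. Write $f(u)=\Lambda u+R(u)$. After an affine change of the parameter, $a$ takes values in $[1,2]$. Extend it by $a=0$ for $x<0$, and choose $\varphi\in C_c^\infty((0,3))$ equal to $1$ near $[1,2]$. Consider

$$
U_t+\big(\Lambda U+\varphi(a)R(U)\big)_x=\varphi(a)\,g(t,a,U),\qquad x\in\mathbb R. \tag{5}
$$

This is the given balance law for $x>0$ and linear transport for $x<0$. After reflecting the negative half-line, (5) is itself a problem of type (1), with coupling $f(U(t,0+))=\Lambda U(t,0-)$. So Section 3 applies to it.

For parameters $0<\kappa\le\varepsilon$, define
$$
\mu=e^{-1/\varepsilon^2},\qquad\rho=\kappa\mu,\qquad Q(z^-,z^+)=(\varepsilon z^-,z^+),\qquad N(U)=[\![(\rho Q)^{-1}U]\!].
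$$

**In Sections 4 and 5, the constants $C,\beta,\eta_0,\eta_1$ are independent of $\varepsilon$, $\kappa$ and $T$.**

**Proposition 7.** There are $\eta_0,\beta,C>0$ with the following property. Let $\varepsilon$ be small, $0<\kappa\le\varepsilon$ and $T\le\kappa\mu^2\varepsilon^2/\beta$. If $g=0$, let $T$ be arbitrary. Then (5) has a consistent process $P$ with admissible trajectories. Its domains contain $\{U\in L^1:N(U)\le\eta_0\}$, and

$$N(P(t,\tau)U)\le C\big(N(U)+\varepsilon^2\big), \tag{6}$$

$$\big\|Q^{-1}\big(P(t,\tau)U-P(t,\tau)\tilde U\big)\big\|\le C\|Q^{-1}(U-\tilde U)\|. \tag{7}$$

*Proof.*

**Step 1: one system for all weights.** Regard $W=(Z,\alpha,\theta,\zeta,\varepsilon,\kappa)$ as the unknown. Eventually $Z=(\rho Q)^{-1}U$ and $\alpha=\varepsilon^2a$, while $\zeta$ will be the time. For $\varepsilon\ne0$, set
$$
R_*=\varphi(\alpha/\varepsilon^2)(\rho Q)^{-1}R(\rho QZ),\qquad
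\Gamma=\mu\,\varphi(\alpha/\varepsilon^2)\,Q^{-1}g(\zeta,\alpha/\varepsilon^2,\rho QZ).
$$
By Taylor's formula, $R(u)=B(u)[u,u]$ with $B$ smooth. Hence
$$R_*=\mu\kappa\,\varphi(\alpha/\varepsilon^2)\,Q^{-1}B(\rho QZ)[QZ,QZ],$$
and this formula makes sense for all $\kappa$ near $0$.

Because $\varphi$ has compact support, each derivative of $R_*$ or $\Gamma$ is $O(|\varepsilon|^{-k}e^{-1/\varepsilon^2})$ for some $k$. Extended by zero at $\varepsilon=0$, both functions are therefore $C^\infty$ near $W=0$.

Choose $c_1,\dots,c_4$ distinct, nonzero and different from the $\lambda_i$. Consider

$$
\begin{aligned}
&Z_t+(\Lambda Z+R_*)_x=\Gamma\,\theta_x,&&\alpha_t=0,\\
&\theta_t+c_1\theta_x=0,&&\zeta_t+c_2\zeta_x=\kappa\mu^2\theta_x,\\
&\varepsilon_t+c_3\varepsilon_x=0,&&\kappa_t+c_4\kappa_x=0.
\end{aligned}\tag{8}
$$

This is a smooth system $W_t+\mathcal A(W)W_x=0$ with $\mathcal A(0)=\operatorname{diag}(\Lambda,0,c_1,\dots,c_4)$. It is strictly hyperbolic near $0$ by (H1). Let $S$ be its semigroup. The constants $\delta_0,C_0,\beta$ belong to this single system, so they do not depend on the values that we give to $\varepsilon$ and $\kappa$.

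We record two observations.

**(i)** The matrix $\mathcal A$ does not depend on $\theta$. So, by (S2), if two small data agree on $I$ up to an additive constant in $\theta$, their trajectories agree on $I_t$ up to that constant.

**(ii)** Deleting the right-hand sides of (8) gives a conservative system. For data with constant $\theta$, the two systems have the same viscous approximations, and hence the same trajectories.

**Step 2: construction.** Put $r=3\beta T$. For $p\in\mathbb R$, set
$$\theta^p(x)=\frac{\max\{-r,\min\{x-p,r\}\}}{\kappa\mu^2}.$$
The bound on $T$ gives $[\![\theta^p]\!]\le9\varepsilon^2$. Given a datum $U$ at time $\tau$, let
$$W^p=\big((\rho Q)^{-1}U,\ \varepsilon^2a,\ \theta^p,\ \tau,\ \varepsilon,\ \kappa\big).$$
Then $[\![W^p]\!]\le N(U)+C\varepsilon$. Fix $\bar\eta>0$, depending only on $\delta_0$ and $C_0$, so that for $N(U)\le\bar\eta$ and small $\varepsilon$ the trajectory of $W^p$ stays in $[\![\cdot]\!]\le\delta_0/2$.

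In the viscous approximation, $\varepsilon$ and $\kappa$ stay constant, and $\alpha,\theta,\zeta$ solve linear equations with constant coefficients. In particular, $\theta_x$ converges strongly in $L^1$ as $\nu\downarrow0$. We can therefore pass to the limit in the equation for $Z$.

The limit has $\alpha=\varepsilon^2a$. On
$$\Delta^p=\{(t,x):\tau\le t\le T,\ |x-p|<r-\beta(t-\tau)\}$$
it also has $\theta_x=(\kappa\mu^2)^{-1}$, and hence $\zeta=t$. Thus $\rho QZ$ solves (5) in $\Delta^p$.

By (i), these local solutions agree where the sets $\Delta^p$ overlap. They define $P(t,\tau)U$ on the whole line.

At an intermediate time $s$, the function $S_{s-\tau}W^p$ agrees on the section of $\Delta^p$ with the datum used to restart the construction at time $s$, up to a constant in $\theta$. By (i) and (S1),
$$P(t,s)P(s,\tau)U=P(t,\tau)U\qquad\text{provided }N(P(s,\tau)U)\le\bar\eta.$$

If $g=0$, take instead $\theta=\zeta=0$ on the whole line. No localization is then needed, and $T$ is arbitrary.

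**Step 3: estimates.** Put $h=t-\tau$ and $J^j=(2\beta Tj-r,\,2\beta Tj+r)$ for $j\in\mathbb Z$. The intervals $J^j_h$ cover $\mathbb R$, and each point lies in at most three of the $J^j$. Apply (S2) on each $I\cap J^j$ and sum. The two data have the same components $\theta,\zeta,\varepsilon,\kappa$, so
$$\|Z(t)-\tilde Z(t)\|_{I_h}\le3C_0\big(\|Z(\tau)-\tilde Z(\tau)\|_I+\varepsilon^2\|a-\tilde a\|_I\big).$$
Here the second solution may be constructed with a translate $\tilde a$ of $a$. Taking $\tilde a=a$ gives (7).

The construction commutes with simultaneous translations of $U$ and $a$. Comparing a solution with its translates and taking difference quotients gives

$$\mathrm{TV}(Z(t);I_h)\le3C_0\big(\mathrm{TV}(Z(\tau);I)+\varepsilon^2\,\mathrm{TV}(a;I)\big). \tag{9}$$

By (5), (9) and (H3), for every bounded interval $J$ and all $t'<t$,
$$\|U(t)-U(t')\|_J\le C\int_{t'}^t\big(1+\|U(s)\|_J\big)\,ds,$$
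with $C$ independent of $J$. By Gronwall's lemma, $L^1$ data give trajectories that are Lipschitz into $L^1$. For $L^1$ functions the supremum is bounded by the variation, so (9) implies (6).

Choose $\eta_0\le\bar\eta$ such that the right side of (6) is at most $\bar\eta$ when $N(U)\le\eta_0$ and $\varepsilon$ is small. Put
$$\mathcal D_t=\{P(t,\tau)U:\ \tau\le t,\ U\in L^1,\ N(U)\le\eta_0\}.$$
Then (E1) holds. Property (E2) follows from (9) and Lemma 4.

**Step 4: blow-ups.** Fix $\xi\in\mathbb R$. As $h\downarrow0$, the functions $W^\xi(\xi+h\,\cdot)$ converge in $L^1_{loc}$ to the Riemann datum $W^\sharp$ with states $W^\xi(\xi\pm)$. Its components $\theta,\zeta,\varepsilon,\kappa$ are constant. Dilation invariance and (S2) give

$$Z(\tau+h,\xi+h\,\cdot)\to\text{the $Z$-component of }S_1W^\sharp\quad\text{in }L^1_{loc}. \tag{10}$$

By (ii), $S_tW^\sharp$ is a trajectory of the conservative system, so (S3) applies to it. We need two kinds of jumps of that system.

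- *Jumps in $Z$ alone, with $\alpha\in\varepsilon^2[1,2]$ or $\alpha=0$.* The Hugoniot curves with speeds near the $\lambda_i$ keep all other components fixed. They are linear images of the Hugoniot curves of $f$, or of $\Lambda$ when $\alpha=0$, with the same speeds. So Liu's condition for $W$ is equivalent to Liu's condition for $U$. These jumps have nonzero speed.

- *Stationary jumps in $(Z,\alpha)$ across which $\Lambda Z+R_*$ is continuous.* By the implicit function theorem, a level set of $\Lambda Z+R_*$ is a curve parametrized by $\alpha$. It is the Hugoniot curve of the eigenvalue $0$, and the speed vanishes along it. These jumps always satisfy Liu's condition.

Under the hypothesis of (E3), consider the function consisting of the travelling jump in $Z$, if any, and the stationary jump in $\alpha$, if any. It is a weak solution with admissible jumps. By (S3) it equals $S_tW^\sharp$, and (10) gives (E3).

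Under the hypothesis of (E4), the datum $W^\sharp$ at $\xi=0$ is a jump of the second kind. It is therefore stationary, and (10) gives (E4).

Finally, at a.e. time a trajectory satisfies (3) at every point $\xi\neq0$. Restart it at such a time. By (10), each jump in (3) is a jump of the first kind in some $S_tW^\sharp$. It satisfies Liu's condition by (S3). Thus trajectories are admissible. ∎

## 5. Proof of Theorem 1

Apply Proposition 7 on every edge with common constants and the same $\varepsilon,\kappa$. Let $P$ be the product process. We will decrease $\varepsilon$ finitely many times, independently of $\kappa$ and $T$.

### 5.1 Entering and leaving fluxes

Let $u$ be an admissible solution of the balance laws on $[\tau,t]\times\mathbb R_+$, with no coupling imposed. Its flux trace is
$$y(s)=f(u(s,0+)).$$
Call $u$ *$\eta$-regular* if $N(y)\le\eta$ and $N(u(s))\le\eta$ for all $s$. This property passes to subintervals of time.

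Suppose $u$ is the restriction of a solution $U$ of (5). Transport on $x<0$ and continuity of the flux at $x=0$ give, for a.e. $s\in(\tau,t)$,

$$
y_i(s)=\begin{cases}\lambda_iU_i(\tau,-\lambda_i(s-\tau)),&\lambda_i>0,\\ \lambda_iU_i(t,\lambda_i(t-s)),&\lambda_i<0.\end{cases} \tag{11}
$$

Thus $y^+$ is stored in the initial datum, and $y^-$ is recorded in the final state.

Let $w\in L^1\cap BV(\mathbb R_+)$, and let $b\in BV((\tau,t);\mathbb R^m)$ be extended by zero. Define $U[w,b]=w$ for $x>0$. For $x<0$, define
$$
U[w,b]_i(x)=\begin{cases}b_i(\tau-x/\lambda_i)/\lambda_i,&\lambda_i>0,\\0,&\lambda_i<0.\end{cases}
$$
Then $N(U[w,b])\le C(N(w)+[\![b]\!]/\rho)$. When this is at most $\eta_0$, the restriction $u$ of $P(\cdot,\tau)U[w,b]$ to $x>0$ is admissible, with $u(\tau)=w$ and $y^+=b$. By (6) and (11),

$$N(u(s))+N(y)\le C\big(N(w)+[\![b]\!]/\rho+\varepsilon^2\big). \tag{12}$$

Conversely, let $u$ be $\eta_1$-regular, where $\eta_1$ is a sufficiently small fixed multiple of $\eta_0$. Extend $y$ by zero outside $(\tau,t)$, and extend $u$ to $x<0$ by
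$$U_i(s,x)=y_i(s-x/\lambda_i)/\lambda_i.$$
The extension is an admissible solution of (5), and $N(U(s))\le C\eta_1\le\eta_0$. By Proposition 6,

$$U(s)=P(s,\tau)\,U[u(\tau),y^+]. \tag{13}$$

Combining (7), (11) and (13), any two $\eta_1$-regular solutions satisfy

$$
\|u(t)-\tilde u(t)\|+\frac1\varepsilon\|y^--\tilde y^-\|_{(\tau,t)}\le C\Big(\frac1\varepsilon\|u(\tau)-\tilde u(\tau)\|+\|y^+-\tilde y^+\|_{(\tau,t)}\Big). \tag{14}
$$

In particular, for a fixed initial datum, the leaving flux depends on the entering flux with Lipschitz constant $C\varepsilon$.

### 5.2 Solving the coupling

By (H2), every matrix in the generalized Jacobian of $u\mapsto(f(u)^-,\Psi(u))$ at $0$ is invertible. Clarke's inverse function theorem [Cl] then shows that this map has a Lipschitz local inverse. The map $f$ is also a local diffeomorphism. Hence, near $0$,
$$\Psi(u)=\Pi\iff f(u)^+=\Phi(f(u)^-,\Pi),$$
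where $\Phi(0,0)=0$ and $\Phi$ has a Lipschitz constant $K\ge1$.

*Existence.* Suppose that
$$\varepsilon^2\le\eta\le\varepsilon^{3/4},\qquad N(w)\le\eta,\qquad[\![\Pi]\!]\le\rho\varepsilon^2.$$
The set
$$X=\{b\in BV((\tau,T);\mathbb R^m):[\![b]\!]\le2K\rho\eta\}$$
is complete in the $L^1$ distance. For $b\in X$, the solution constructed in §5.1 is $C\eta$-regular by (12). In particular, $[\![y^-]\!]\le C\varepsilon\rho\eta$.

Define $\mathcal Tb=\Phi(y^-,\Pi)$. For small $\varepsilon$, this bound and (14) give
$$
[\![\mathcal Tb]\!]\le K(C\varepsilon+1)\rho\eta\le2K\rho\eta,\qquad
\|\mathcal Tb-\mathcal T\tilde b\|\le CK\varepsilon\|b-\tilde b\|\le\tfrac12\|b-\tilde b\|.
$$
The fixed point of $\mathcal T$ yields a $C\eta$-regular solution of (1) on $[\tau,T]$ with $u(\tau)=w$.

*Stability.* Two $\eta_1$-regular solutions of (1), with controls $\Pi$ and $\tilde\Pi$, satisfy
$$\|y^+-\tilde y^+\|_{(\tau,t)}\le K\|y^--\tilde y^-\|_{(\tau,t)}+K\|\Pi-\tilde\Pi\|_{(\tau,t)}.$$
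Insert this into (14) and absorb the term in $y^-$, using $CK\varepsilon\le\frac12$. We obtain

$$
\|u(t)-\tilde u(t)\|+\|y-\tilde y\|_{(\tau,t)}\le\frac C\varepsilon\Big(\|u(\tau)-\tilde u(\tau)\|+\|\Pi-\tilde\Pi\|_{(\tau,t)}\Big). \tag{15}
$$

### 5.3 The junction process is consistent

Estimate (15) gives uniqueness only among solutions whose traces have small variation in time. We remove this restriction using Proposition 6.

Fix $\Pi$ with $[\![\Pi]\!]\le\rho\varepsilon^2$. Let $\mathcal D_\tau$ be the set of initial values of $\sqrt\varepsilon$-regular solutions of (1) on $[\tau,T]$, and let $E(t,\tau)$ be the corresponding solution map. By (15), it is well defined and satisfies (E1). By §5.2, for small $\varepsilon$,

$$\mathcal D_\tau\supset\{w\in L^1:N(w)\le\varepsilon^{3/4}\}. \tag{16}$$

By (13), $E$ inherits (E2) and (E3) from $P$.

To prove (E4), let $w\in\mathcal D_\tau$. Assume that $\Pi$ is continuous at $\tau$ and $\Psi(w(0+))=\Pi(\tau)$. Put $\bar y=f(w(0+))$ and
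$$\tilde U_0=w\,\mathbf 1_{x>0}+\Lambda^{-1}\bar y\,\mathbf 1_{-\beta T<x<0}.$$
Since $|R(u)|\le C|u|^2$ and $\rho\le\varepsilon$, we have $N(\tilde U_0)\le C\sqrt\varepsilon$. By (6) and (11), the restriction $\tilde u$ of $P(\cdot,\tau)\tilde U_0$ is $C\sqrt\varepsilon$-regular, and hence $\eta_1$-regular.

The flux of $\tilde U_0$ is continuous at $0$, so (E4) for $P$ applies on both sides of $0$. On the right it says that $\tilde u$ satisfies (4). On the left, together with (11), it gives
$$\|\tilde y-\bar y\|_{(\tau,\tau+h)}=o(h).$$
Therefore $\tilde u$ solves (1) with the control $\tilde\Pi=\Psi(f^{-1}(\tilde y))$, and $\|\tilde\Pi-\Pi\|_{(\tau,\tau+h)}=o(h)$. Now (15) yields
$$\|E(\tau+h,\tau)w-\tilde u(\tau+h)\|=o(h).$$
This proves (E4), so $E$ is consistent.

### 5.4 Conclusion

Set $\delta_*=\mu^2\varepsilon^3/\beta$. For $\delta\le\delta_*$, choose $\kappa\le\varepsilon$ so that $\delta=\kappa\mu^2\varepsilon^2/\beta$. The time restriction in Proposition 7 is then $T\le\delta$, and it is absent if $G=0$.

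Since $\mu\le\varepsilon$, the data in Theorem 1 satisfy $N(u_0)\le\varepsilon^2$ and $[\![\Pi]\!]\le\rho\varepsilon^2$. Section 5.2 with $\eta=\varepsilon^2$ gives a solution with
$$[\![u(t)]\!],\ [\![u(\cdot,0+)]\!]\le C_1\rho\varepsilon^2=L\delta,\qquad L=C_1\beta/\mu,$$
where $C_1$ is independent of $\varepsilon$ and $\kappa$.

Now fix $\varepsilon$ small enough for all the preceding arguments and for $C_1\varepsilon\le\varepsilon^{3/4}$. This proves (a). Part (c) follows from (15), because $u(\cdot,0+)=f^{-1}(y)$.

For (b), use the process with $\kappa=\varepsilon$. An admissible solution with $[\![u(t)]\!]\le L\delta_*=C_1\rho\varepsilon^2$ has $N(u(t))\le C_1\varepsilon\le\varepsilon^{3/4}$. By (16) and Proposition 6, it equals $E(t,0)u_0$. ∎

## 6. Proofs of Theorems 2 and 3

### Proof of Theorem 2

Fix $\Pi$, and let $E$ be the process of [CGHS] or [CG]. It satisfies (E1), and its domains contain all $w\in L^1$ with $[\![w]\!]+[\![\Pi]\!]$ small enough. We use two further published properties.

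First, by [CGHS, Theorem 2.3(6)] or [CG, Theorem 3.2(iv)],
$$E(\tau+h,\tau)w=E^0(\tau+h,\tau)w+hG(\tau,w)+o(h)\quad\text{in }L^1,$$
where $E^0$ is the process without source.

Second, by [CG, Theorem 2.2(3)],
$$E^0(\tau+h,\tau)w=(S_h\hat w)|_{x>0}+o(h)\quad\text{in }L^1.$$
Here $S$ is the Cauchy semigroup of $f$, and $\hat w$ extends $w$ to $x<0$ by the boundary state of the boundary Riemann problem. If $\Psi(w(0+))=\Pi(\tau+)$, that state is $w(0+)$. The result applies to junctions through [CGHS, Proposition 4.2].

The function $(S_h\hat w)|_{x>0}$ has properties (E2)–(E4) for the equation without source. Indeed, (S2) applied to translates gives $\mathrm{TV}(S_h\hat w;I_h)\le C_0\mathrm{TV}(\hat w;I)$, so Lemma 4 gives flatness. The blow-up argument of (10), together with (S3), gives (E3) and (E4).

Adding $hG(\tau,w)+o(h)$ does not change blow-ups, because this term has norm $o(h)$ on intervals of length $O(h)$. By continuity of translations in $L^1$, the source also changes $z^\xi(\tau+h)$ by $hG(\tau,w)+o(h)$, so flatness is preserved. Hence $E$ is consistent, and Proposition 6 applies. ∎

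### Proof of Theorem 3

Let $w$ be a small datum at time $\tau$. Replace each edge by two half-lines, with fluxes $f_l$ and $-f_l$ and with data $w_l(x)$ and $w_l(1-x)$, extended by zero for $x>1$. The resulting junction satisfies (H1) and (H2). Let $(v,v')$ be its solution from Theorem 1, constructed with $a=1$ on $x>0$. Put $h=t-\tau$. We need two locality facts.

**(A)** We have $v(t,x)=v'(t,1-x)$ for $\beta h<x<1-\beta h$.

Indeed, by (13) and (S2), the values in this region do not change if we replace $a$ by $1$ on the whole line and the datum on $x<0$ by zero. The viscous approximation of (8) is then $u_t+f(u)_x=\nu u_{xx}$, up to a linear change of unknowns. So both sides equal the vanishing viscosity solution of the same Cauchy problem.

**(B)** If $\beta h<x_0$, then $(v,v')(t)$ on $(0,x_0-\beta h)$ depends only on $\Pi$ and on the data in $(0,x_0)$.

Indeed, by (11) and (S2), the map $\mathcal T$ on $(\tau,t)$ depends only on these data. The same is true of its fixed point, and another application of (S2) gives (B).

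On a time interval of length $h_0=1/(8\beta)$, define $E(t,\tau)w$ to be $v(t,x)$ for $x<7/8$ and $v'(t,1-x)$ for $x>1/8$. By (A), this is well defined and solves the network problem. By (B) and the composition law at the junction, it satisfies the composition law.

As domains, take all states reached within this time interval from data with $[\![w]\!]\le\delta^*$, starting at any time in the interval. By Theorem 1(a), we can choose $\delta^*$ so small that, for $[\![\Pi]\!]\le\delta^*$, the construction can be restarted from all these states. Then $E$ inherits (E1)–(E4) from the junction process.

Section 3 applies unchanged to bounded edges, with (4) at both endpoints. Proposition 6 therefore gives uniqueness in the class $[\![u(t)]\!]\le\delta^*$ on each time interval of length $h_0$.

Finally, iterate $\lceil T/h_0\rceil$ times. Each step multiplies the bounds in Theorem 1(a) and (c) by a fixed constant. For $\delta_T$ small enough, the solution remains in the class $[\![u(t)]\!]\le\delta^*$ up to time $T$. ∎
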